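\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Ycal}{{\mathcal Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Flexibility of the cylinder over the Russell cubic]
{A short proof that the cylinder over the Russell cubic is flexible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poloni proved that the cylinder over the Russell cubic
\(x^2y+z^2+x+t^3=0\) is flexible, by exhibiting four \(\Ga\)-actions
on \(\A^5\) which together act transitively on it. We give a short
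proof of his theorem that treats all points of \(\A^5\) alike. It uses
neither a stratification of the cylinder nor explicit formulas for
the actions, and it comes down to the fact that a polynomial of
degree three is not a square.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\Xcal\subset\A^4_\C\) be the Russell cubic, that is, the zero set
of \(P=x^2y+z^2+x+t^3\). Makar-Limanov distinguished \(\Xcal\) from
\(\A^3\) by showing that \(x\) is invariant under all \(\Ga\)-actions
on \(\Xcal\) \cite{ML96}. Dubouloz found that no nonconstant function
on \(\Xcal\times\A^1\) has this property \cite{Dub09}, and an explicit
action moving \(x\) appears in \cite[Section~7]{DMJP10}. Poloni then
proved that \(\Xcal\times\A^1\) is flexible \cite{Pol26}. Asok,
Dubouloz, Wendt and Wittich have since obtained flexibility for a
family that includes the cylinders over \(x^2y+z^2+x+t^e=0\) with
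\(e\geq3\) odd \cite{ADWW26}. For \(e=3\), both proofs use the
derivation \(E\) below, up to a change of coordinates.

We work in Poloni's coordinates. Put
\[
\widetilde P=P(x,\,y-u^2,\,z+xu,\,t)=x^2y+2xzu+z^2+x+t^3.
\]
The substitution is invertible, so
\(\Ycal=\{\widetilde P=0\}\subset\A^5\) is isomorphic to
\(\Xcal\times\A^1\). With \(a=1+xy+2zu\) and \(c=zy-2au\), his four
derivations are
\[
\begin{aligned}
\tau&=\partial_u-x\,\partial_z+2u\,\partial_y,\\
\delta_z&=x^2\partial_z-2(z+xu)\,\partial_y,\\
\delta_t&=x^2\partial_t-3t^2\partial_y,\\
E&=3t^2(zy+2au)\,\partial_x-3ayt^2\partial_z+ac\,\partial_t
   -\tfrac32y^2t^2\partial_u.
\end{aligned}
\]
We reprove their basic properties, which are the following.

\begin{proposition}\label{prop:LND}
The derivations \(\tau,\delta_z,\delta_t,E\) of \(\C[x,y,z,t,u]\) are
locally nilpotent and annihilate \(\widetilde P\). In addition,
\(E(a)=E(c)=0\).
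\end{proposition}

Our aim is a short proof of the next statement. Its assertions about
\(\Ycal\) and \(\Xcal\times\A^1\) form the main theorem of
\cite{Pol26}. The other fibers of \(\widetilde P\) require no extra
work.

\begin{theorem}\label{thm:main}
Let \(G\subset\Aut(\A^5)\) be the group generated by the automorphisms
\(\exp(\lambda\partial)\), where \(\lambda\in\C\) and
\(\partial\in\{\tau,\delta_z,\delta_t,E\}\). The orbits of \(G\) are
exactly the fibers of \(\widetilde P\). In particular, \(G\) preserves
\(\Ycal\) and is transitive on it. Hence \(\Xcal\times\A^1\) is
flexible, and the action of \(\SAut(\Xcal\times\A^1)\) on it is
infinitely transitive.
\end{theorem}

The proof in \cite{Pol26} cuts \(\Ycal\) into three pieces: the open
set \(\{x\ne0\}\), the plane \(\{x=z=t=0\}\), and the rest of
\(\{x=0\}\). It computes the \(E\)-action on the divisor \(\{a=0\}\)
and steers each of the first two pieces to well-chosen points of that
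divisor. The plane is handled separately, by moving its points with
\(\tau\) until \(E(t)\neq0\).

We use instead the general orbits of \(E\), those on which
\(E(t)=ac\) is nonzero. They need not be computed, because a
comparison of degrees shows that each of them meets \(\{x=1\}\).
Moreover, \(\tau\) carries \emph{every} point of \(\A^5\) to such an
orbit. These two observations replace the whole case analysis. The
last step, transitivity along \(\{x=1\}\), is the usual argument with
translations, as in \cite[Section~5]{Pol26}.\footnote{This comparison
is made with \cite{Pol26} because the details of the proof in
\cite{ADWW26} were not available to us.}

Section~\ref{sec:notation} fixes the notation and states the one
result that we quote. Proposition~\ref{prop:LND} is proved in
Section~\ref{sec:E}, and Theorem~\ref{thm:main} in
Section~\ref{sec:transitivity}.

\section{Notation}
\label{sec:notation}

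Write \(R=\C[x,y,z,t,u]\). We need two identities from \cite{Pol26}.
The definition of \(a\) gives
\[
\widetilde P=ax+z^2+t^3.
\tag{\(\ast\)}\label{eq:one}
\]
Multiplying by \(y\) and substituting \(xy=a-1-2zu\), we get
\[
y\widetilde P=zc+yt^3+a(a-1).
\tag{\(\ast\ast\)}\label{eq:two}
\]

Let \(\partial\) be a locally nilpotent derivation of \(R\), and let
\(p\in\A^5\). Along the \emph{\(\partial\)-orbit}
\(\lambda\mapsto\exp(\lambda\partial)(p)\), each \(f\in R\) becomes a
polynomial in \(\lambda\), and \(\partial(f)\) becomes its derivative.

For a smooth affine variety \(V\), let \(\SAut(V)\) be the group
generated by all algebraic \(\Ga\)-actions on \(V\). One calls \(V\)
\emph{flexible} if the velocity vectors of these actions span every
tangent space. An action is \emph{infinitely transitive} if it is
transitive on \(n\)-tuples of distinct points for all \(n\geq1\). By
\cite[Theorem~0.1]{AFKKZ13}, the following are equivalent when \(V\)
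is smooth, affine, irreducible and of dimension at least two:
\(\SAut(V)\) is transitive on \(V\); it is infinitely transitive on
\(V\); the variety \(V\) is flexible.

This applies to \(\Xcal\times\A^1\). Indeed, \(\partial_xP=1+2xy\) and
\(\partial_yP=x^2\) have no common zero, and \(P\) is irreducible
because it has degree one in \(y\) with coprime coefficients.

\section{The four derivations}
\label{sec:E}

In \cite[Sections~3 and~4]{Pol26}, the formula for \(E\) is found by
adjoining a variable and applying Bhatwadekar's technique to the
derivation of \cite{DMJP10}. Its properties are then checked in a
separate calculation. The triangular derivation at the end of that
construction can be read off directly from \eqref{eq:two}, and this
yields the formula and its properties together.

\begin{proof}[Proof of Proposition~\ref{prop:LND}]
The derivations \(\tau,\delta_z,\delta_t\) are triangular for the
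order \(x,u,z,t,y\), hence locally nilpotent. They annihilate
\(\widetilde P\), whose partial derivatives with respect to
\(y,z,t,u\) are \(x^2\), \(2(z+xu)\), \(3t^2\) and \(2xz\).

Since
\[
u=\frac{zy-c}{2a}
\qquad\text{and}\qquad
x=\frac{a-1-2zu}{y},
\]
we have \(R[(ay)^{-1}]=\C[a^{\pm1},y^{\pm1},c,t,z]\). This ring has
dimension five, so \(a,y,c,t,z\) are algebraically independent. Define
a triangular derivation of it by
\[
a,y,c\mapsto0,\qquad t\mapsto ac,\qquad z\mapsto-3ayt^2.
\]
It is locally nilpotent, and it annihilates \(\widetilde P\) by
\eqref{eq:two}. The expressions for \(u\) and \(x\) give
\[
u\mapsto-\tfrac32y^2t^2,
\qquad
x\mapsto\frac{6auyt^2+3zy^2t^2}{y}=3t^2(zy+2au),
\]
so its restriction to \(R\) is \(E\).
\end{proof}

\section{Transitivity and flexibility}
\label{sec:transitivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:LND}, the group \(G\) preserves each fiber
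\(F=\{\widetilde P=\kappa\}\), \(\kappa\in\C\). We show that \(F\) is
a single orbit.

\smallskip
\noindent\emph{Step 1: every \(\tau\)-orbit meets \(\{ac\ne0\}\).}

We have
\[
\tau(z)=-x,\qquad \tau(a)=2z,\qquad \tau(c)=-xy-2zu-2a=1-3a.
\]
Suppose that \(ac\) vanishes identically along a \(\tau\)-orbit. Then
so does \(a\) or \(c\), and hence \(a\) is constant there, equal to
\(0\) or \(\frac13\). Differentiating \(a\) twice gives \(z=x=0\)
along the orbit. But then \(a=1+xy+2zu=1\), a contradiction.

\smallskip
\noindent\emph{Step 2: the \(E\)-orbit of any point of
\(F\cap\{ac\ne0\}\) meets \(\{x=1\}\).}

Along this orbit, \(a\) and \(c\) are nonzero constants. Since
\(E(t)=ac\), the polynomial \(t\) has degree one in \(\lambda\). If
\(x\) were constant, then by \eqref{eq:one} the square
\[
z^2=\kappa-ax-t^3
\]
would have degree three. So \(x\) is a nonconstant polynomial in
\(\lambda\), and it takes the value \(1\).

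\smallskip
\noindent\emph{Step 3: \(F\cap\{x=1\}\) lies in one \(G\)-orbit.}

This set is the graph \(y=\kappa-1-2zu-z^2-t^3\) over the affine space
with coordinates \((z,t,u)\). The actions of \(\tau\), \(\delta_z\)
and \(\delta_t\) preserve it, and they are the translations in the
directions \((-1,0,1)\), \((1,0,0)\) and \((0,1,0)\). These vectors
span \(\C^3\).

\smallskip
By Steps~1 and~2, every \(G\)-orbit in \(F\) meets \(\{x=1\}\), and by
Step~3 there is only one such orbit. Taking \(\kappa=0\), we see that
\(G\), and hence \(\SAut(\Ycal)\), is transitive on
\(\Ycal\simeq\Xcal\times\A^1\). The equivalence recalled in
Section~\ref{sec:notation} now gives flexibility and infinite
transitivity.
\end{proof}

\begin{remark}
The same proof covers the Koras--Russell cylinders of \cite{ADWW26}
mentioned in the introduction. Replace \(t^3\) by any nonconstant
polynomial \(g(t)\), and \(3t^2\) by \(g'(t)\), throughout. If \(g\)
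has odd degree, the argument is unchanged. For arbitrary degree, only
the end of Step~2 differs. Along the orbit, \eqref{eq:two} gives
\(z=\alpha+\beta g(t)\) with constants \(\alpha,\beta\). Thus
\(ax=\kappa-(\alpha+\beta g(t))^2-g(t)\) has degree one or two as a
polynomial in \(g(t)\), so \(x\) is again nonconstant.
\end{remark}

\subsection*{AI disclosure}

This note was written by Claude, an AI model. Its computations were
not checked with computer algebra.

\end{document}
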